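\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newenvironment{unnumbered}[1]{\trivlist\item[\hskip\labelsep{\bf #1}]\it}{\endtrivlist}
\newenvironment{pf}{\noindent\textsc{Proof:}\ }{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Coverings of the line with simple Galois groups and asymptotically many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^n$. We show that every finite simple Chevalley or Steinberg group over an extension of $\F_q$ is the Galois group of a covering of the line over $\F_q$, of some genus $g$, with at least $c\,p^{\lfloor n/2\rfloor}g$ rational points. The constant $c>0$ is absolute. For large square $q$ we reach about two thirds of the Drinfeld--Vl\u{a}du\c{t} bound with projective linear groups of unbounded rank, and so with curves on which any prescribed finite group acts.
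\end{abstract}

\section{Introduction}

Let $q=p^n$ with $p$ prime. For a global function field $K$ with full constant field $\F_q$, let $N(K)$ be its number of rational places and $g(K)$ its genus.

\begin{defin}
Ihara's constant $A(q)$ is the upper limit of $N(K)/g(K)$ as $g(K)\to\infty$. A sequence of such fields with $g(K)\to\infty$ is {\em good} if the lower limit of $N(K)/g(K)$ is positive.
\end{defin}

Drinfeld and Vl\u{a}du\c{t} \cite{dv} proved that
\begin{equation}\label{dv}
A(q)\le\sqrt q-1.
\end{equation}
For square $q$ equality holds. This was shown with modular and Shimura curves \cite{ih,tvz}, and later with explicit towers \cite{gs}. Serre \cite{se} obtained $A(q)\ge c\log q$ for all $q$ from class field towers, a method developed further by Li and Maharaj \cite{lm}, among others. For odd $n=2m+1\ge3$, Bassa, Beelen, Garcia and Stichtenoth \cite{bbgs} extended a bound of Zink \cite{zi} to
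\begin{equation}\label{bbgs}
A(q)\ge 2\left(\frac1{p^m-1}+\frac1{p^{m+1}-1}\right)^{-1}.
\end{equation}
Thus for nonprime $q$ these lower bounds have order $p^{\lfloor n/2\rfloor}$. See \cite{be} for a survey.

The Galois groups in these constructions are of a restricted kind. Class field towers are solvable over their base. The modular towers involve groups of type $\GL_2$, and those of \cite{bbgs} come from Drinfeld modules of rank $n$. Some restriction on the groups is unavoidable: Frey, Perret and Stichtenoth \cite{fps} proved that abelian extensions of a fixed field never form a good sequence. (For recent work on the abelian case see \cite{ab}.) This raises the question of which groups are compatible with having about $\sqrt q\,g$ points.

We answer it, up to an absolute constant, for the following groups and square $q$. For the other nonprime $q$ we reach the order of magnitude of (\ref{bbgs}).

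\begin{defin}
A finite group $G$ is {\em simple of Lie type over $\F_q$} if it is the quotient of $\HH(\F_Q)$ by its centre, where $Q$ is a power of $q$, $\HH$ is a simply connected absolutely simple algebraic group over $\F_Q$, and $\HH(\F_Q)$ is quasisimple.
\end{defin}

These are the simple Chevalley and Steinberg groups, of all ranks, over all finite extensions of $\F_q$. The Suzuki and Ree groups are not included.

\begin{unnumbered}{Theorem \ref{main}}
There is an absolute constant $c>0$ with the following property. For every $q=p^n$ and every simple group $G$ of Lie type over $\F_q$ there is a Galois extension $K/\F_q(x)$ with group $G$ and full constant field $\F_q$ such that
\[
N(K)\ge|G|\qquad\mbox{and}\qquad N(K)\ge c\,p^{\lfloor n/2\rfloor}g(K).
\]
The same holds for every finite product of pairwise nonisomorphic such groups.
\end{unnumbered}

The fields fit together in a single good tower whose Galois group is the product of all these simple groups (Corollary \ref{tower}). By (\ref{dv}) the order of magnitude is best possible when $q$ is a square, and also when $p$ is fixed. For linear groups we have an explicit bound.

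\begin{unnumbered}{Theorem \ref{square}}
Let $q=r^2$ with $r\ge3$, and let $l$ be a prime not dividing $q(q-1)$. There is a Galois extension $K/\F_q(x)$ with group $\PSL_l(\F_q)$ and full constant field $\F_q$ such that
\[
N(K)\ge\frac{2r(r-1)}{3r+2}\,(g(K)-1).
\]
\end{unnumbered}

The constant exceeds $\frac23(\sqrt q-\frac53)$. It follows that every finite group acts on the members of a good sequence with at least this limit. For large square $q$, every finite group also permutes freely the coordinates of long linear codes above the Gilbert--Varshamov bound (Corollaries \ref{every} and \ref{codes}).

These results do not improve the lower bounds for $A(q)$ itself, and we do not determine $A(q)$ for any nonsquare $q$. What is new is that bounds of this order hold uniformly over groups of unbounded rank.

Our coverings are pulled back from the Lang isogeny. This way of realising groups of Lie type is due to Nori \cite{no}, and the use of specialisations to bound the Galois group from below is as in Matzat \cite{ma}. We pull back along a map of the form
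\[
\Psi(x)=\Phi(x-x^a)^{-1}\,\Phi(x^q-x^a),\qquad a=p^{\lfloor n/2\rfloor},
\]
where $\Phi$ is a curve of bounded degree in the group. Plainly $\Psi=1$ on $\F_q$, so all these places split. The degree of $\Psi$ has order $q$, but its second factor is an $a$-th power, and we show that the ramification has order only $q/a$. Splitting the Frobenius into two nearly equal halves is familiar from the Hermitian curve and from \cite{bbgs}. The point here is that it works in any connected algebraic group. The ramification is controlled, independently of the dimension, by a method of Fontaine \cite{fo}.

\section{Background}

For a matrix $M$ and a power $e$ of $p$, write $M^{(e)}$ for the matrix of $e$-th powers of the entries of $M$.

\subsection{Lang coverings}

Let $\GG$ be a connected linear algebraic group over $\F_q$, realised as a matrix group over $\F_q$. By Lang's theorem \cite{la}, $Y\mapsto Y^{-1}Y^{(q)}$ is a finite \'etale surjection $\GG\to\GG$ whose fibres are the cosets $\GG(\F_q)Y$.

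Let $F$ be a function field over $\F_q$ and let $\Psi\in\GG(F)$. Choose $Y$ over a separable closure of $F$ with $Y^{(q)}=Y\Psi$. The entries of $Y$ generate a Galois extension $F_\Psi$ of $F$. An automorphism sends $Y$ to $gY$ with $g\in\GG(\F_q)$, and the elements $g$ that occur form a subgroup $\Gamma_\Psi$ isomorphic to the Galois group.

\begin{lem}\label{lang}
Let $P$ be a place of $F$ with $\Psi\in\GG(O_P)$. Then $P$ is unramified in $F_\Psi$. Suppose also that $P$ is rational.

\noindent $(1)$ If $\Psi(P)=1$, then $P$ splits completely, and $F_\Psi$ has full constant field $\F_q$.

\noindent $(2)$ The group $\Gamma_\Psi$ contains an element conjugate to $\Psi(P)$ in $\GG(\overline{\F}_q)$.

\noindent $(3)$ For each $g\in\GG(\F_q)$ there is $g^\flat\in\GG(\F_q)$, depending only on $g$, such that $\Gamma_\Psi$ contains a $\GG(\F_q)$-conjugate of $g$ whenever $\Psi(P)=g^\flat$.
\end{lem}

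\begin{pf}
The covering is finite \'etale over $O_P$. Let $\bar Y$ be the reduction of $Y$ at a place above the rational place $P$. The Frobenius automorphism there corresponds to $\bar Y^{(q)}\bar Y^{-1}=\bar Y\Psi(P)\bar Y^{-1}$. This gives (1) and (2).

For (3), choose $Y_0\in\GG(\overline{\F}_q)$ with $Y_0^{(q)}=gY_0$ and put $g^\flat=Y_0^{-1}gY_0$. Then $(g^\flat)^{(q)}=g^\flat$ and $Y_0^{(q)}=Y_0g^\flat$. If $\Psi(P)=g^\flat$, then $\bar Y=hY_0$ with $h\in\GG(\F_q)$, and the Frobenius corresponds to $hgh^{-1}$.
\end{pf}

\subsection{A bound for the different}

Let $k=\overline{\F}_q((t))$, with valuation $v$ normalised by $v(t)=1$ and extended to $\bar k$. The valuation of a vector is the least valuation of its entries. For a finite separable extension $L/k$ let $\delta(L)$ be the valuation of its different. This is the different exponent divided by the ramification index, and it does not increase on passing to a subextension. For a Galois extension $K/\F_q(x)$ with group $G$ and full constant field $\F_q$, the Hurwitz formula reads
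\begin{equation}\label{hur}
2g(K)-2=|G|\Bigl(-2+\sum_P\delta_P\Bigr),
\end{equation}
where $P$ runs over the geometric points of the line.

The next proposition is an equal characteristic form of Fontaine's bound. We include his argument \cite[\S1]{fo}, since we need to allow unequal exponents.

\begin{prop}\label{font}
Let $e_1,\dots,e_d$ be powers of $p$, all at least $\rho\ge2$. For a row vector $s$ put $s^{[e]}=(s_1^{e_1},\dots,s_d^{e_d})$. Let $M\in\GL_d(k)$ and $h\ge1$ be such that $M$ and $t^hM^{-1}$ are integral. Then the field $L$ generated over $k$ by the solutions of $s^{[e]}=sM$ satisfies
\[
\delta(L)\le\frac{h\rho}{\rho-1}.
\]
\end{prop}

\begin{pf}
Put $\mu_0=h\rho/(\rho-1)$. The solutions form a finite additive group $S$ of integral vectors. The Jacobian matrix of the system is invertible, so $L/k$ is Galois. From $s=s^{[e]}M^{-1}$ we get $v(s)\ge\rho v(s)-h$, and therefore
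\begin{equation}\label{sep}
v(s)\le\mu_0-h\qquad(0\ne s\in S).
\end{equation}

Let $E/k$ be finite, and let $\tilde s\in O_E^d$ satisfy $v(\tilde s^{[e]}-\tilde sM)>\mu_0$. The map
\[
\eta\longmapsto(\eta^{[e]}+\tilde s^{[e]}-\tilde sM)M^{-1}
\]
is a contraction of $\{\eta\in E^d: v(\eta)>\mu_0-h\}$. Its fixed point $\eta$ gives an exact solution $\tilde s+\eta\in S\cap E^d$.

Suppose now that $\delta=\delta(L)>\mu_0$. The extension $L/k$ is totally ramified of some degree $w>1$. Let $\pi$ be a uniformiser of $L$, with minimal polynomial $f$, and let $i$ be the largest of the numbers $v(\tau\pi-\pi)$ for $\tau\ne1$ in the Galois group. These numbers lie in $\frac1w\mathbb Z$, are positive, and have sum $\delta$. Put $\mu=\delta+i-1/w$, so that $\mu>\mu_0>1$, and write $\mu=j_0+j_1/w$ with integers $j_0$ and $0\le j_1<w$. The polynomial $f(X)-t^{j_0}X^{j_1}$ is Eisenstein. Let $\beta$ be one of its roots and $E=k(\beta)$. Then $[E:k]=w$ and $v(f(\beta))=\mu$.

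Write each $s\in S$ as $f_s(\pi)$, where $f_s$ is a vector of integral polynomials of degree less than $w$. Since $f$ divides $f_s^{[e]}-f_sM$, the previous step applies to $\tilde s=f_s(\beta)$. A polynomial over $k$ of degree less than $w$ has the same valuation at $\beta$ as at $\pi$. So by (\ref{sep}), distinct $s$ lead to distinct exact solutions in $E^d$. Hence $S\subseteq E^d$ and $E=L$.

Consequently $\nu=\max_\tau v(\beta-\tau\pi)$ lies in $\frac1w\mathbb Z$, and
\[
\mu=v(f(\beta))=\nu+\sum_{\tau\ne1}\min\{\nu,\,v(\tau\pi-\pi)\}.
\]
If $\nu\ge i$, the right side is at least $\delta+i$. If $\nu\le i-1/w$, it is at most $\delta+i-2/w$. Both contradict the definition of $\mu$.
\end{pf}

The bound does not involve $d$. In particular, by taking block diagonal matrices, it holds for the compositum of any finite number of fields to which the proposition applies with the same $h$ and $\rho$.

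\subsection{Finite simple groups}

We use the following known results.

\begin{prop}\label{groups}
$(1)$ {\rm(Liebeck--Shalev \cite{ls})} There is an absolute constant $c_0$ such that, for every nontrivial conjugacy class $C$ of a nonabelian finite simple group $G$, we have $C^j=G$ for all $j\ge c_0\log|G|/\log|C|$.

\noindent $(2)$ {\rm(Liebeck--O'Brien--Shalev--Tiep \cite{lost})} Every element of a finite quasisimple group is a product of two commutators.

\noindent $(3)$ {\rm(Kantor--Lubotzky--Shalev \cite{kls}, Guralnick--Malle \cite{gm})} Every nonabelian finite simple group has two conjugacy classes such that no proper subgroup meets both.

\noindent $(4)$ {\rm(Kantor \cite{ka})} If $l$ is prime, a proper subgroup of $\GL_l(\F_q)$ containing a Singer subgroup $\F_{q^l}^*$ lies in the normaliser of that subgroup, which has order $l(q^l-1)$.
\end{prop}

\section{A lower bound for all groups of Lie type}

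Fix a simple group $G$ of Lie type over $\F_q$, coming from $\HH$ over $\F_Q$. Let $\GG$ be the Weil restriction of $\HH$ to $\F_q$. It is connected, and $\GG(\F_q)=\HH(\F_Q)$.

\subsection{Curves of bounded degree in the group}

Given a representation $\iota$ of $\GG$, we say that a morphism $\gamma:\mathbb A^1\to\GG$ has {\em degree at most $d$} if all entries of $\iota(\gamma(t))$ and of its inverse are polynomials of degree at most $d$.

\begin{lem}\label{path}
There is an absolute constant $d_0$ with the following property. The group $\GG$ has a representation $\iota$ over $\F_q$, whose kernel on $\GG(\F_q)$ is central, such that for each $g\in\GG(\F_q)$ some $\F_q$-morphism $\gamma:\mathbb A^1\to\GG$ of degree at most $d_0$ satisfies $\gamma(0)=1$ and $\gamma(1)=g$.
\end{lem}

\begin{pf}
We first find a representation $\iota_0$ of $\HH$ over a finite extension of $\F_Q$, with central kernel on $\HH(\F_Q)$, and an $\F_Q$-homomorphism $u:\mathbb G_a\to\HH$, with two properties. The entries of $\iota_0(u(t))$ have degree at most $3$, and $\log|G|/\log|C|$ is absolutely bounded, where $C$ is the class of $u(1)$ in $G$. Let $\ell$ be the absolute rank of $\HH$.

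If $\ell\le8$, take the adjoint representation, and let $u$ parametrise the root subgroup of the highest root. This subgroup and the corresponding coroot are defined over $\F_Q$, since $\HH$ is quasi-split. The elements $u(\lambda^2)$, $\lambda\in\F_Q^*$, are conjugate, so $|C|\ge\max\{2,(Q-1)/2\}\ge Q^{1/3}$. On the other hand $|G|\le Q^{500}$.

If $\ell>8$, then $\HH$ is a special linear, special unitary, symplectic or spin group. Take its vector representation, of dimension at most $2\ell+1$, and put $j=\lfloor\ell/4\rfloor$. There is an $\F_Q$-homomorphism $\SL_{2j}\to\HH$ under which this representation becomes a sum of the standard representation, possibly its dual, and trivial ones. (When there is a form, use a pair of opposite totally singular subspaces of dimension $2j$.) Let $u(t)$ be the image of $\left(\begin{smallmatrix}I&tI\\0&I\end{smallmatrix}\right)$. The matrices $\left(\begin{smallmatrix}I&M\\0&I\end{smallmatrix}\right)$ with $M\in\SL_j(\F_Q)$ are conjugate in $\SL_{2j}(\F_Q)$. Their images in $G$ are distinct, because the centre of $\HH(\F_Q)$ has order prime to $p$. So $|C|\ge Q^{j^2/2}$, while $|G|\le Q^{2(2\ell+1)^2}$.

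Let $\iota$ be $\iota_0$ regarded as an $\F_q$-linear representation. An $\F_Q$-morphism $\mathbb A^1\to\HH$ is the same as an $\F_q$-morphism $\mathbb A^1\to\GG$, and the degree is unchanged.

By Proposition \ref{groups}(1) we have $G=C^{c_1}$ for an absolute constant $c_1$. A commutator in $\HH(\F_Q)$ depends only on the images of its two arguments in $G$. Hence, by Proposition \ref{groups}(2), $g$ is a product of $8c_1$ elements $h_iu(\pm1)h_i^{-1}$ with $h_i\in\HH(\F_Q)$. Take $\gamma(t)=\prod h_iu(\pm t)h_i^{-1}$ and $d_0=24c_1$.
\end{pf}

\subsection{The coverings}

\begin{thm}\label{main}
Let $c=1/(36d_0)$. There is a Galois extension $K/\F_q(x)$ with group $G$ and full constant field $\F_q$ such that
\[
N(K)\ge|G|\qquad\mbox{and}\qquad N(K)\ge c\,p^{\lfloor n/2\rfloor}g(K).
\]
If $q\ne2,4$, only the infinite place ramifies and all $q$ finite rational places split completely. The compositum of the fields belonging to finitely many pairwise nonisomorphic groups has the same properties, with $G$ replaced by the product of these groups.
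\end{thm}

\begin{pf}
Choose $g_1,g_2\in\GG(\F_q)$ lying over the two classes of Proposition \ref{groups}(3). Put $m=\lfloor n/2\rfloor$, $a=p^m$ and $b=q/a$. Assume first that $q\ne2,4$.

\medskip\noindent{\em The group.}
Let $z=x^p-x$, and define
\[
W(z)=-\sum_{i=0}^{m-1}z^{p^i}=x-x^a,\qquad T(z)=\sum_{i=0}^{n-1}z^{p^i}=x^q-x.
\]
On $\F_q$ the polynomial $T$ is the trace to $\F_p$. Each $\zeta\in\F_q$ with $T(\zeta)\ne0$ gives a two-element set $\{W(\zeta),W(\zeta)+T(\zeta)\}$, and at least two different sets occur. For $n=1$ the sets are $\{0,\zeta\}$, and $p\ge3$. For $n\ge2$ the polynomial $W$ has degree $p^{m-1}$, so it takes at least $(p-1)p^{n-1}/p^{m-1}=(p-1)b\ge3$ values at such $\zeta$.

Choose $\zeta_1,\zeta_2$ giving different sets. These have at most one point in common, so we can assign elements $\Phi(w)\in\GG(\F_q)$ to the at most four points $w$ of their union in such a way that
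\[
\Phi(W(\zeta_i))^{-1}\,\Phi(W(\zeta_i)+T(\zeta_i))=g_i^\flat\qquad(i=1,2).
\]
Extend $\Phi$ to an $\F_q$-morphism $\mathbb A^1\to\GG$ by putting $\Phi=\prod_w\gamma_w\circ\lambda_w$. Here the $\lambda_w$ are the Lagrange interpolation polynomials of these points, and $\gamma_w$ is given by Lemma \ref{path} for the element $\Phi(w)$. The degree of $\Phi$ is at most $d=12d_0$. Put
\[
\Psi=\Phi(W(z))^{-1}\Phi(W(z)+T(z))=\Phi(x-x^a)^{-1}\Phi(x^q-x^a).
\]

Over $\F_q(z)$ the group $\Gamma_\Psi$ contains conjugates of $g_1$ and $g_2$, by Lemma \ref{lang}(3), and therefore maps onto $G$. The same is true over $\F_q(x)$, since $\F_q(x)/\F_q(z)$ is cyclic and $G$ is nonabelian simple. Let $K$ be the subfield of $\F_q(x)_\Psi$ corresponding to this quotient $G$.

\medskip\noindent{\em The rational places.}
We have $\Psi\in\GG(\F_q[x])$, and $\Psi=1$ at every $x\in\F_q$. By Lemma \ref{lang}, only the infinite place ramifies in $K$, the full constant field is $\F_q$, and $N(K)\ge q|G|$.

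\medskip\noindent{\em The genus.}
The kernel of $\iota$ on $\GG(\F_q)$ is central, so $K$ lies in the field generated by the entries of $\iota(Y)$. Each row $y$ of $\iota(Y)$ satisfies $y^{(q)}=y\,\iota(\Psi)$. Since $x^q-x^a=(x^b-x)^a$, we can write
\[
\iota(\Psi)=A\,B^{(a)}.
\]
Here $A=\iota(\Phi(x-x^a))^{-1}$, and $B$ is obtained from $\iota\circ\Phi$ by raising the coefficients to the power $b$ and substituting $x^b-x$. The entries of $A^{\pm1}$ have degree at most $da$, and those of $B^{\pm1}$ have degree at most $db$.

Let $n\ge2$, so that $2\le a\le b$. With $y'=y^{(b)}B^{-1}$ the equation for $y$ becomes
\begin{equation}\label{two}
y^{(b)}=y'B,\qquad y'^{(a)}=yA.
\end{equation}
Put $t=1/x$, and multiply $y$ and $y'$ by $t^{2d}$. This replaces $B$ by $t^{2d(b-1)}B$ and $A$ by $t^{2d(a-1)}A$. These matrices are integral at infinity, and their inverses have poles of order at most $3db$. Proposition \ref{font}, applied to the vector $(y,y')$ with $h=3db$ and $\rho=2$, gives
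\[
\delta_\infty\le6db.
\]
If $n=1$, then $A$ is constant and $b=q$. The same scaling of the single equation $y^{(b)}=yAB$ gives the same bound. By (\ref{hur}) we get $g(K)\le3db|G|$, so
\[
N(K)\ge\frac{q}{3db}\,g(K)=\frac{a}{36d_0}\,g(K).
\]

\medskip\noindent{\em The cases $q=2,4$.}
Let $\gamma_1,\gamma_2$ be given by Lemma \ref{path} for $g_1^\flat,g_2^\flat$, and put
\[
\Psi=\gamma_1\Bigl(\frac{x}{x^2+x+1}\Bigr)\,\gamma_2\Bigl(\frac{x^2+x}{x^2+x+1}\Bigr).
\]
Its values at $x=0,1,\infty$ are $1,g_1^\flat,g_2^\flat$. As before we obtain $K$ with group $G$, and $N(K)\ge|G|$. At each of the two geometric poles, with local parameter $t$, the matrices $\iota(\Psi)^{\pm1}$ have poles of order at most $2d_0$. After multiplying $y$ by $t^{2d_0}$ we may apply Proposition \ref{font} with $h=8d_0$ and $\rho=2$. Hence $g(K)\le16d_0|G|$, which suffices because $a\le2$.

\medskip\noindent{\em Products.}
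Galois extensions with pairwise nonisomorphic nonabelian simple groups are linearly disjoint. The same places split completely in each of our fields, and so in their compositum. The bounds for the different persist by the remark after Proposition \ref{font}.
\end{pf}

The number of rational places of these composita tends to infinity, and so does their genus, by the Weil bound. Enumerating the groups gives the following.

\begin{cor}\label{tower}
For every $q=p^n$ there is a tower $K_1\subset K_2\subset\cdots$ of Galois extensions of $\F_q(x)$, with full constant field $\F_q$, such that
\[
\liminf_{i\to\infty}\frac{N(K_i)}{g(K_i)}\ge c\,p^{\lfloor n/2\rfloor},
\]
and such that the Galois group of $\bigcup K_i$ is the product of all simple groups of Lie type over $\F_q$, one from each isomorphism class.
\end{cor}

\section{An explicit lower bound for square $q$}

Throughout this section $q=r^2$ with $r\ge3$, and $\bar\alpha=\alpha^r$ for $\alpha\in\F_q$. We now take $\Psi=\Phi(x)^{-1}\Phi(x^r)$, with $\Phi$ having only five singular points. Of Proposition \ref{groups} only part (4) is needed.

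\begin{lem}\label{cyclic}
Let $l$ be odd. There are idempotent $l\times l$ matrices $P_1,P_2$ over $\F_q$ and a column vector $e$ with $P_2e=e$ such that, for all $\kappa_1,\kappa_2\in\F_q\setminus\{0,1\}$, the vector $e$ is cyclic for $D_1D_2$, where $D_i=1+(\kappa_i-1)P_i$.
\end{lem}

\begin{pf}
Let $e=e_1,\dots,e_l$ be the standard basis. Put $P_1e_j=P_1e_{j+1}=e_{j+1}$ for odd $j<l$, and $P_1e_l=0$. Put $P_2e_j=P_2e_{j+1}=e_{j+1}$ for even $j<l$, and $P_2e_1=e_1$. No proper subspace containing $e$ is stable under both $P_1$ and $P_2$.

Let $X=D_1D_2$ and $R=\F_q[X]=\F_q[X,X^{-1}]$. Since $D_i^{-1}=(1+\kappa_i-D_i)/\kappa_i$ and $D_1=XD_2^{-1}$, we have
\[
D_2X^{-1}=D_1^{-1}=\beta_0+\beta_1X+\beta_2XD_2
\]
with scalars $\beta_j$, where $\beta_2=1/(\kappa_1\kappa_2)\ne0$. Conjugating by $X$ gives $X^{-1}D_2=\beta_0+\beta_1X+\beta_2D_2X$. Thus $D_2X^{\pm1}\in R+RD_2$, and by induction $D_2R\subseteq R+RD_2$. As $D_2e=\kappa_2e$, the subspace $Re$ is stable under $D_2$. It is then stable under $D_1$, and so under $P_1$ and $P_2$. Hence it is the whole space.
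\end{pf}

\begin{thm}\label{square}
Let $l$ be a prime not dividing $q(q-1)$, and let $G=\PSL_l(\F_q)$. There is a Galois extension $K/\F_q(x)$ with group $G$ in which the $r$ places $x\in\F_r$ split completely and
\[
2g(K)-2\le\frac{3r+2}{r-1}\,|G|.
\]
In particular $K$ has full constant field $\F_q$ and
\[
N(K)\ge\frac{2r(r-1)}{3r+2}\,(g(K)-1).
\]
\end{thm}

\begin{pf}
The prime $l$ is odd, and $G=\mathrm{PGL}_l(\F_q)$. Since $r\ge3$ we can choose $c_1,c_2,\alpha\in\F_q\setminus\F_r$ which, together with their conjugates, are six distinct elements. Put
\[
\lambda_1=\frac{x-c_1}{x-\bar c_1},\qquad\lambda_2=\frac{x-c_2}{x-\bar c_2},\qquad\lambda_3=\frac1{x-c_2}.
\]
Take $P_1,P_2,e$ from Lemma \ref{cyclic}. Let $P_3=ef$, where $f$ is a row vector with $fe=1$, to be chosen below. Define
\[
E_i=1+(\lambda_i-1)P_i,\qquad\Phi=E_1E_2E_3,\qquad\Psi=\Phi(x)^{-1}\Phi(x^r).
\]
Apply Section 2.1 with $\GG=\GL_l$. Let $K$ be generated over $\F_q(x)$ by the ratios of the entries of $Y$. Its Galois group $\bar\Gamma$ is the image of $\Gamma_\Psi$ in $G$. By Lemma \ref{lang} the places $x\in\F_r$ split completely, and $K$ is unramified outside
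\[
\Sigma=\{c_1,\bar c_1,c_2,\bar c_2,\infty\}.
\]

\medskip\noindent{\em The genus.}
Call a matrix $M$ {\em mild} at a point with local parameter $t$ if $t^jM$ and $t^{1-j}M^{-1}$ are integral there for some integer $j$. The inverse of a mild matrix is mild.

We claim that $\Phi$ is mild at every point of $\Sigma$. Each $E_i$ is mild everywhere, since $E_i^{-1}=1+(\lambda_i^{-1}-1)P_i$. At a point of $\Sigma$ other than $c_2$, two of the three factors are integral with integral inverse, and the claim follows. At $c_2$ the product
\[
E_2E_3=E_2+\lambda_2(\lambda_3-1)\,ef
\]
is integral, where we used $P_2e=e$. Its inverse $E_3^{-1}E_2^{-1}$ has at most a simple pole. This proves the claim.

Write $\Psi=AB^{(r)}$, where $A=\Phi^{-1}$ and $B$ is $\Phi$ with conjugated coefficients. As $\Sigma$ is stable under conjugation, $A$ and $B$ are both mild on $\Sigma$. Multiplying them by powers of $t$ multiplies $Y$ by a scalar, which does not change the ratios of its entries. We may therefore apply Proposition \ref{font} to the system (\ref{two}), with $a=b=\rho=r$ and $h=1$. This gives $\delta_P\le r/(r-1)$ for $P\in\Sigma$, and by (\ref{hur})
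\[
2g(K)-2\le|\bar\Gamma|\Bigl(\frac{5r}{r-1}-2\Bigr)=\frac{3r+2}{r-1}\,|\bar\Gamma|.
\]

\medskip\noindent{\em The group.}
Put $\kappa_i=\lambda_i(\bar\alpha)/\lambda_i(\alpha)\ne0,1$ and $D_i=E_i(\alpha)^{-1}E_i(\bar\alpha)=1+(\kappa_i-1)P_i$. Then $\Psi(\alpha)$ is conjugate to $MD_3$, where $M=E_2(\alpha)^{-1}D_1D_2E_2(\alpha)$ does not depend on $f$. The vector $e$ is an eigenvector of $E_2(\alpha)$, so it is cyclic for $M$ by Lemma \ref{cyclic}. Hence so is $Me$.

We use the pole placement argument of linear control theory. For an arbitrary row vector $f$, the characteristic polynomial of $M+(\kappa_3-1)Mef$ is
\[
\det(U-M)\,\bigl(1-(\kappa_3-1)\,f\,(U-M)^{-1}Me\bigr).
\]
As $Me$ is cyclic, this polynomial in $U$ determines $f$. By counting, every monic polynomial of degree $l$ occurs. The determinant of the matrix is $(1+(\kappa_3-1)fe)\det M$, which equals $\kappa_3\det M$ exactly when $fe=1$.

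Choose $\theta\in\F_{q^l}^*$ generating $\F_{q^l}^*/\F_q^*$. Since $l\nmid q-1$, we can multiply it by a scalar so that its norm is $\kappa_3\det M$. There is then an $f$ with $fe=1$ for which the characteristic polynomial of $\Psi(\alpha)$ is the minimal polynomial of $\theta$. Fix this $f$. By Lemma \ref{lang}(2), the group $\F_q^*\,\Gamma_\Psi$ contains a Singer subgroup.

Suppose that $\bar\Gamma\ne G$. By Proposition \ref{groups}(4), $\bar\Gamma$ is then a nontrivial solvable group of order dividing $l(q^l-1)/(q-1)$. This number is prime to $q(q-1)$. So $K$ contains a nontrivial cyclic extension of $\F_q(x)$ of degree prime to $q(q-1)$. It can ramify only at the places of $\Sigma$, which are rational, and the ramification index of a tame abelian extension at a rational place divides $q-1$. It is therefore unramified, hence a constant field extension. This is impossible, since $x=0$ splits completely. Thus $\bar\Gamma=G$.
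\end{pf}

\noindent{\em Remark}: If the factor $E_3$ is omitted, there are only four branch points and $\infty$ splits as well. The same count then gives $N(K)\ge(r-1)(g(K)-1)$, the constant in (\ref{dv}). So the loss in Theorem \ref{square} is the cost of one more branch point.

\medskip

Every finite group embeds in $\mathrm{PGL}_l(\F_q)$ by permutation matrices once $l$ is large. Letting $l\to\infty$ we obtain the following.

\begin{cor}\label{every}
For every finite group $H$ there is a sequence of function fields $K_i$, with full constant field $\F_q$ and $g(K_i)\to\infty$, such that $H$ acts faithfully on each $K_i$ over $\F_q$ and
\[
\liminf_{i\to\infty}\frac{N(K_i)}{g(K_i)}\ge\frac{2r(r-1)}{3r+2}.
\]
\end{cor}

As in Stichtenoth's work on transitive codes \cite{st}, Galois coverings give codes with symmetry.

\begin{cor}\label{codes}
Let $1\le j<r$. For every finite group $H$ there are arbitrarily long linear codes over $\F_q$, invariant under a free action of $H$ on the coordinates, with relative distance at least $1-j/r$ and rate at least
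\[
\frac jr-\frac{3r+2}{2r(r-1)}.
\]
For $j=\lfloor r/2\rfloor$, and $r$ larger than an absolute constant, they lie above the Gilbert--Varshamov bound.
\end{cor}

\begin{pf}
Take $K$ and $G\supseteq H$ as in Theorem \ref{square}. Let $D$ be the pole divisor of $x^j$ in $K$. It is $G$-invariant and has degree $j|G|$. Evaluate its Riemann--Roch space at the $r|G|$ rational places above $\F_r$, which $G$ permutes freely. The resulting code has distance at least $(r-j)|G|$ and dimension at least $j|G|-(g(K)-1)$. Its rate and relative distance thus have sum at least $1-O(1/r)$. At relative distances between $1/3$ and $2/3$, the corresponding sum on the Gilbert--Varshamov curve is at most $1-c'/\log q$ for large $q$, with an absolute constant $c'>0$.
\end{pf}

\end{document}
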